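\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large \bf An Exact Seesaw Bound\\
from Softly Broken Supersymmetry and\\
the Mass of a Sterile Goldstone Fermion\\}
\vskip 0.3in
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.5in
\begin{abstract}
When a softly broken supersymmetric theory has a spontaneously broken global symmetry, its tree-level fermion masses obey a seesaw inequality. For a U(1) symmetry, the product of the two smallest masses is at most the gradient of the soft potential divided by the decay constant. This holds for every superpotential, for soft terms of any size, and at every stationary point. It extends to all compact groups and to theories with additional gauge interactions, and it can be saturated. The same method determines how heavy a Goldstone fermion may be if the supersymmetric vacuum has extra massless fields, a case not covered by the known bound. Its mass is bounded by a power greater than 1/2 of the soft scale, and renormalizable models come arbitrarily close to 1/2. For a class of soft terms which includes minimal supergravity, the power is at least 1. If the soft terms are scalar masses only, a light sterile neutrino needs no tuning of the superpotential.
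\end{abstract}
\newpage

The smallness of a fermion mass is easiest to understand when it is tied to the largeness of another. The standard illustration is the seesaw matrix \cite{seesaw}
\begin{equation}
\left[ \begin{array}{c@{\quad}c} 0 & A \\ A & B \end{array} \right],
\label{texture}
\end{equation}
whose two masses satisfy $m_1 m_2 = |A|^2$ whatever the value of $B$. This relation is exact, but it depends on the vanishing of one entry and is lost when that entry is filled.

Such a matrix was found by Ma \cite{ma} in a supersymmetric model with a spontaneously broken global U(1) symmetry. He tuned the parameters so that $|A| \ll |B|$, proposed the lighter state as a sterile neutrino, and argued that the texture approximately survives soft supersymmetry breaking. It will be seen that soft scalar masses spoil this particular light state. However, they bring about another seesaw, which requires neither a zero nor a tuning and is not confined to one model. The mass of the Goldstone fermion is bounded by a quantity proportional to the $F$ terms, and that of the would-be goldstino by a quantity inversely proportional to them. The two states are orthogonal, and the unknown $F$ terms drop out of the product. All masses in this paper are tree-level masses.

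The effect is already visible in the model of Ref.~\cite{ma}. Its superfields $\phi_1$, $\phi_2$, $\chi$ have charges $+1$, $-1$, $0$, with
\begin{equation}
W = \mu \phi_1 \phi_2 + \lambda \phi_1 \phi_2 \chi + \frac{1}{2} m_\chi \chi^2 + \frac{1}{3} h \chi^3 .
\label{model}
\end{equation}
Add the soft terms $a_1 |\phi_1|^2 + a_2 |\phi_2|^2$, and take any stationary point with nonzero vacuum expectation values $v_{1,2}$ of $\phi_{1,2}$. At that point, define
\begin{equation}
\nu = \mu + \lambda \langle \chi \rangle, \qquad
A = \lambda \sqrt{|v_1|^2 + |v_2|^2}, \qquad
B = m_\chi + 2 h \langle \chi \rangle ,
\end{equation}
and assume $B \neq 0$. In a supersymmetric vacuum $\nu = 0$. The Goldstone superfield $\zeta \propto v_1^* \phi_1 - v_2^* \phi_2$ is then massless, and the other two have the mass matrix of Eq.~(\ref{texture}). In general, with $W_\chi = \partial W/\partial \chi$, the stationarity conditions are
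\begin{eqnarray}
(|\nu|^2 + a_1) v_1^* + \lambda v_2 W_\chi^* &=& 0, \\
(|\nu|^2 + a_2) v_2^* + \lambda v_1 W_\chi^* &=& 0, \\
\lambda \nu^* (|v_1|^2 + |v_2|^2) + B W_\chi^* &=& 0 .
\end{eqnarray}
The first two give $|\lambda W_\chi|^2 = (|\nu|^2 + a_1)(|\nu|^2 + a_2)$, and the third then gives
\begin{equation}
|A|^4 |\nu|^2 = |B|^2 (|\nu|^2 + a_1)(|\nu|^2 + a_2).
\label{exact}
\end{equation}
For $a_{1,2} > 0$ it follows that $|A|^2/|B| \geq \sqrt{a_1} + \sqrt{a_2}$, so the tuned mass cannot be brought below the soft masses. The choice $a_1 < 0$, $a_2 = 0$ of Ref.~\cite{ma} does not help. The potential is then unbounded below along the flat direction, and Eq.~(\ref{exact}) requires $|\nu|^2 = |A|^4/|B|^2 + |a_1|$, so that the neglected entry $\nu$ exceeds the seesaw mass.

Now let $a_1 = a_2 = a > 0$. Then $|v_1| = |v_2|$, the fermion in $\zeta$ is an eigenstate of mass $|\nu|$, and Eq.~(\ref{exact}) becomes
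\begin{equation}
|\nu| \left( \frac{|A|^2}{|B|} - |\nu| \right) = a .
\label{hint}
\end{equation}
For $\sqrt{a} \ll |A|^2/|B| \ll |B|$ and the smaller root $|\nu|$, this says that the product of the two lightest masses is approximately $a$.

To find the general law behind Eq.~(\ref{hint}), consider $N$ chiral superfields with canonical kinetic terms. Let $W$ be any holomorphic superpotential which is invariant under a compact group acting linearly on them, and let
\begin{equation}
V = \sum_i |W_i|^2 + V_s ,
\end{equation}
where subscripts on $W$ denote derivatives. The soft potential $V_s$ may be any real differentiable function, and it need not be small. At a stationary point $v$ of $V$, define
\begin{equation}
M_{ij} = W_{ij}(v), \qquad F_i = W_i^*(v), \qquad s_i = \frac{\partial V_s}{\partial \phi_i}(v).
\end{equation}
The fermion masses $m_1 \leq \dots \leq m_N$ are the square roots of the eigenvalues of $M^\dagger M$. I write $|\cdot|$ for the length of a vector and $\|\cdot\|$ for the operator norm of a matrix.

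Let $X$ be any complex linear combination of the generators. Invariance of $W$ means that $\sum_i W_i (X\phi)_i = 0$ for all $\phi$. This identity, its first derivative, and the stationarity of $V$ give respectively
\begin{equation}
F^\dagger X v = 0, \qquad M X v = - X^T F^*, \qquad M F = - s .
\label{three}
\end{equation}
The vectors $Xv$ form the space $T$ of Goldstone fermions. Let its complex dimension be $k \geq 1$, and assume $N > k$, since otherwise $F$ and $M$ both vanish. Define the decay constant $f > 0$ as the largest number such that each $t$ in $T$ can be written as $Xv$ with $\|X\| \leq |t|/f$. For a U(1) symmetry, this is the usual
\begin{equation}
f^2 = \sum_i q_i^2 |v_i|^2 ,
\end{equation}
with the charges normalized to $\max |q_i| = 1$.

A unit vector $w$ describes a fermion state whose root-mean-square mass is $|Mw|$. By the min-max principle, every subspace of dimension $j$ contains a unit vector with $|Mw| \geq m_j$. Let $m_G$ be the largest value of $|Mt|$ for unit vectors $t$ in $T$. The second of Eqs.~(\ref{three}) then gives
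\begin{equation}
m_k \leq m_G \leq \frac{|F|}{f} .
\label{mG}
\end{equation}

If $F = 0$, there are $k$ massless fermions and the bounds below are trivial. Otherwise let $\hat F = F/|F|$. By the first of Eqs.~(\ref{three}), $\hat F$ is orthogonal to $T$, so together they span $k+1$ dimensions. Hence there is a vector
\begin{equation}
w = \alpha t + \beta \hat F, \qquad |\alpha|^2 + |\beta|^2 = 1, \qquad |Mw| \geq m_{k+1},
\label{w}
\end{equation}
where $t$ is a unit vector in $T$. Form the $2 \times 2$ matrix of $M^\dagger M$ in the orthonormal basis $(t, \hat F)$. Its smaller eigenvalue is at least $m_1^2$. Its larger eigenvalue is at least $m_{k+1}^2$, by Eq.~(\ref{w}). Being Hermitian, it has a determinant no greater than the product of its diagonal entries, which is
\begin{equation}
|Mt|^2 \, |M \hat F|^2 \leq \frac{|F|^2}{f^2} \, \frac{|s|^2}{|F|^2} .
\end{equation}
The $F$ terms cancel, leaving the \underline{seesaw bound}
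\begin{equation}
m_1 \, m_{k+1} \leq \frac{|s|}{f} .
\label{main}
\end{equation}
No expansion has been made, and the theory need not even have a supersymmetric vacuum. For a U(1) symmetry $k = 1$, so the bound applies to the two lightest fermions. In the example of Eq.~(\ref{hint}), its right-hand side is just $a$.

There is a companion bound which covers all $k$ Goldstone fermions at once. The Cauchy-Schwarz inequality applied to Eq.~(\ref{w}) gives $m_{k+1}^2 \leq |F|^2/f^2 + |s|^2/|F|^2$. With Eq.~(\ref{mG}), this yields
\begin{equation}
m_k \, m_{k+1} \leq m_G \, m_{k+1} \leq \sqrt{\frac{|s|^2}{f^2} + \frac{|F|^4}{f^4}} .
\label{all}
\end{equation}
The second term under the root will turn out to be negligible near any supersymmetric vacuum.

The coefficient in Eq.~(\ref{main}) cannot be reduced for any $k$, even at an absolute minimum. Take a vector $\phi$ of O($k+1$), and in suitable mass units let $x = \frac{1}{2} \sum_i \phi_i^2$ and $z = x - 1$. For an integer $n \geq 2$, choose
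\begin{equation}
W = \frac{z^n}{n}, \qquad V_s = a |\phi|^2 - b (x + x^*), \qquad \delta \equiv b - a ,
\label{sharp}
\end{equation}
with $a$ and $\delta$ positive. Since $|\phi|^2 \geq 2|x|$,
\begin{equation}
V = (|z|^{2n-2} + a) |\phi|^2 - b(x + x^*) \geq 2|x| \left[ (|x| - 1)^{2n-2} - \delta \right],
\end{equation}
with equality for real $\phi$. The last expression is at least $-2\delta$ for $|x| \leq 1$, and it is decreasing at $|x| = 1$, where it equals $-2\delta$. The absolute minimum is therefore at a real $v$, with $z$ the positive root of
\begin{equation}
z^{2n-2} + 2(n-1) x z^{2n-3} = \delta .
\label{root}
\end{equation}
From $M = z^{n-1} + (n-1) z^{n-2} v v^T$, the masses are
\begin{equation}
m_1 = \dots = m_k = z^{n-1}, \qquad m_{k+1} = z^{n-1} + 2(n-1) x z^{n-2},
\label{masses}
\end{equation}
so $m_1 m_{k+1} = \delta$ by Eq.~(\ref{root}). Each $t$ orthogonal to $v$ is obtained from $X = (t v^T - v t^T)/|v|^2$, whose norm $|t|/|v|$ is the least possible. Thus $f = |v|$. Since $s = -\delta v$, Eq.~(\ref{main}) is an \underline{equality} for every $\delta > 0$.

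The bound survives two extensions of the theory. One is to add a gauge group which commutes with the global group. Let its Hermitian generators, with the couplings included, be $Y_a$. The potential gains the term $\frac{1}{2} \sum_a D_a^2$, where $D_a = \phi^\dagger Y_a \phi$ plus a possible Fayet-Iliopoulos constant. With gaugino masses $M_a$, the full fermion mass matrix is
\begin{equation}
{\cal M} = \left[ \begin{array}{c@{\quad}c} M_{ij} & \sqrt{2}\, (Y_b v)_i^* \\ \sqrt{2}\, (Y_a v)_j^* & M_a \delta_{ab} \end{array} \right].
\end{equation}
Stationarity now reads $MF + \sum_a D_a (Y_a v)^* = -s$, and gauge invariance gives $(Y_a v)^\dagger F = 0$. Let $X$ range over complex combinations of both global and gauge generators, and let $T$ consist of those $t = Xv$ which are orthogonal to every $Y_a v$. Then
\begin{equation}
{\cal M} \left[ \begin{array}{c} t \\ 0 \end{array} \right] = \left[ \begin{array}{c} -X^T F^* \\ 0 \end{array} \right], \qquad
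{\cal M} \left[ \begin{array}{c} F \\ D_a/\sqrt{2} \end{array} \right] = \left[ \begin{array}{c} -s \\ M_a D_a/\sqrt{2} \end{array} \right],
\end{equation}
and the two vectors on which ${\cal M}$ acts are again orthogonal. The derivation of Eqs.~(\ref{main}) and (\ref{all}) goes through with the replacements
\begin{equation}
|F|^2 \to |F|^2 + \frac{1}{2} \sum_a D_a^2, \qquad |s|^2 \to |s|^2 + \frac{1}{2} \sum_a |M_a D_a|^2 .
\end{equation}
Here $k$ counts the uneaten Goldstone superfields. If all the broken symmetry is gauged, then $k = 0$ and no bound is claimed.

The other extension is to allow a general K\"ahler metric for the chiral superfields. In holomorphic normal coordinates at $v$, the metric is the unit matrix and its first derivatives vanish, so the mass matrix and the stationarity condition keep their form. A generator is now a holomorphic vector field $\xi$ with $\sum_i W_i \xi_i = 0$. Equations~(\ref{three}) hold with $Xv$ replaced by $\xi(v)$ and $X_{ij}$ by $\partial \xi_i/\partial \phi_j$, and only the value of $f$ is affected.

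Return now to canonical chiral superfields, and let the soft terms be of order $\epsilon$, small compared with the fixed scales in $W$. Chun and Lukas \cite{cl} found that the Goldstone fermion has a mass at most of order $\epsilon$ if it is the only massless fermion of the supersymmetric vacuum. They noted that their argument fails if there are others, and gave cases with a mass of order $\epsilon^{2/3}$. Such heavy states have since been used in cosmology \cite{bbcs}. The question of how heavy they can be has a sharp answer.

Let $u$ be a supersymmetric vacuum, however degenerate, and let $v$ be a stationary point of $V$ near it. Restrict $X$ to a $k$-dimensional space of generators on which $X \mapsto Xu$ is one-to-one. This is allowed because commutators were never used, and it keeps $f$ bounded away from zero near $u$. Below, $C$ denotes various positive constants independent of $\epsilon$.

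I use the gradient inequality of {\L}ojasiewicz \cite{loj}: if $U$ is real analytic near $u$ and $U(u) = 0$, then
\begin{equation}
|U|^\theta \leq C |\nabla U|
\label{grad}
\end{equation}
in a neighborhood of $u$, for some $0 < \theta < 1$. If $U$ is a polynomial of degree $d$ in $l$ real variables with $\nabla U(u) = 0$, one may take $\theta = 1 - 1/[d(3d-3)^{l-1}]$ \cite{dk}. For $U = \sum_i |W_i|^2$, the gradient at $v$ has length $2|MF| = 2|s|$. Hence $|F| \leq C |s|^\gamma$ with $\gamma = 1/(2\theta)$, and Eq.~(\ref{mG}) gives
\begin{equation}
m_G \leq C |s|^\gamma, \qquad \gamma > \frac{1}{2} .
\label{power}
\end{equation}
If $W$ is renormalizable, then $d \leq 4$ and $l = 2N$, so one may take $\gamma = \frac{1}{2} + 81^{-N}$. Thus $m_G = O(\epsilon^\gamma)$ for general soft terms, and $m_G = O(\epsilon^{2\gamma})$ if they are only scalar squared masses of order $\epsilon^2$. Moreover $|F|^2 = o(|s|)$, so Eq.~(\ref{all}) becomes
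\begin{equation}
m_G \, m_{k+1} \leq [1 + o(1)] \, \frac{|s|}{f} .
\end{equation}
In this limit every Goldstone fermion takes part in the seesaw.

The number 1/2 in Eq.~(\ref{power}) is the best possible, even for the lightest fermion in a locally stable vacuum of a renormalizable model. Take $\phi_{1,2}$ of charges $\pm 1$, and neutral superfields $\chi_0, \dots, \chi_r$ and $y_0, \dots, y_r$ with $r \geq 1$. Let $x = \phi_1 \phi_2$, $z = x - 1$, $n = 2^{r+1}$, and
\begin{equation}
W = \chi_0 (\phi_1 \phi_2 - 1 - y_0) + \sum_{j=1}^r \chi_j (y_{j-1}^2 - y_j) + \frac{y_r^2}{n} .
\label{chain}
\end{equation}
Use the soft terms of Eq.~(\ref{sharp}), with $|\phi|^2 = |\phi_1|^2 + |\phi_2|^2$, $a = \epsilon^2$, and either $b = \epsilon$ or $b = 0$. In the second case $\delta$ is negative.

Let $P$ be the vector of derivatives of $W$ with respect to the neutral fields. Its components are
\begin{equation}
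z - y_0, \qquad y_{j-1}^2 - y_j, \qquad \frac{2 y_r}{n} - \chi_r, \qquad 2 y_{j-1} \chi_j - \chi_{j-1} \qquad (1 \leq j \leq r).
\end{equation}
They determine $y_0, \dots, y_r, \chi_r, \dots, \chi_0$ in turn as polynomials in $z$ and $P$, so $P$ may replace the neutral fields as coordinates. The same triangular structure shows that the neutral block $H$ of the mass matrix has determinant $\pm 1$. At $P = 0$ one finds $W = z^n/n$ and $\chi_0 = z^{n-1}$. Therefore $\chi_0 = z^{n-1} + O(|P|)$ in the region $|z|, |P| \leq 1/2$.

At fixed $z$ and $P$, the potential is least for $|\phi_1| = |\phi_2|$, and a U(1) rotation makes $\phi_1 = \phi_2$. Then
\begin{eqnarray}
V + 2\delta &=& |F|^2 - 2 \delta \, {\rm Re}\, z + 2a (|x| - {\rm Re}\, x), \\
|F|^2 &=& |P|^2 + 2 |x| |\chi_0|^2 \; \asymp \; |P|^2 + |z|^{2n-2},
\label{F2}
\end{eqnarray}
where $\asymp$ means that the ratio lies between two positive constants. Let $\rho = |\delta|^{1/(2n-3)}$, and take $\epsilon$ small, so that $a \leq |\delta| < 1$. At the trial point $P = 0$, $z = \frac{1}{2} \rho \, {\rm sgn}\, \delta$, one has $V + 2\delta \leq -\frac{1}{2} \rho^{2n-2}$. The minimum over the region must therefore satisfy
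\begin{equation}
|F|^2 + \frac{1}{2} \rho^{2n-2} \leq C \rho^{2n-3} |z| .
\end{equation}
With Eq.~(\ref{F2}), this forces $|z| \asymp \rho$ and $|F| \asymp \rho^{n-1}$. For small $\epsilon$ the minimum lies inside the region, so it is a local minimum of $V$.

The Goldstone fermion is here an eigenstate of mass $|\chi_0|$. The neutral components of $MF = -s$ give $|H P^*| = 2|x||\chi_0|$. Since $H^{-1}$ is bounded, $|P| \leq C |\chi_0|$, and so $|\chi_0| \asymp |F| \asymp \rho^{n-1}$. The remaining block of $M$ consists of $H$ with one more row and column, those of $(\phi_1 + \phi_2)/\sqrt{2}$. By the interlacing of singular values, all its masses except the smallest are of order one. At $P = 0$ its determinant is $\det H$ times the second derivative of $z^n/n$ along this field, namely $\pm [z^{n-1} + 2(n-1) x z^{n-2}]$. The actual $P$ changes this by only $O(\rho^{n-1})$. It follows that
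\begin{equation}
m_1 = m_G \asymp |\delta|^{\frac{n-1}{2n-3}}, \qquad m_2 \asymp |\delta|^{\frac{n-2}{2n-3}} .
\end{equation}
For $b = \epsilon$, six superfields give $m_1 \asymp \epsilon^{3/5}$, which is already heavier than $\epsilon^{2/3}$. Eight give $\epsilon^{7/13}$, and the power tends to 1/2 as $r$ grows. For $b = 0$ the powers are doubled and tend to 1.

On the other hand, extra massless fields cause no such enhancement if the soft terms have the form
\begin{equation}
V_s = \epsilon^2 \phi^\dagger K \phi + \epsilon \Big[ \sum_i (E \phi)_i W_i + c W + {\rm h.c.} \Big],
\label{sugra}
\end{equation}
with $K$ a Hermitian matrix, $E$ any matrix, and $c$ any number. Minimal supergravity has $\epsilon = m_{3/2}$ and $K = E = 1$. Nonuniversal $K$ and $E$ arise from couplings of the hidden sector to the kinetic terms \cite{ceh,bchst}. Let $\tilde F = F + \epsilon E v$ and $K' = K - (E + c)^\dagger E$. The condition $MF = -s$ becomes
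\begin{equation}
M \tilde F = - \epsilon (E^T + c) \tilde F^* - \epsilon^2 (K' v)^* .
\end{equation}
Let $L$ be the larger of $\|E + c\|$ and $|Ev|/f$. The last equation implies $(m_1 - \epsilon L) |\tilde F| \leq \epsilon^2 |K'v|$, while Eq.~(\ref{mG}) implies $|\tilde F| \geq f (m_1 - \epsilon L)$. Either $m_1 \leq \epsilon L$ or these two inequalities may be combined. In both cases
\begin{equation}
m_1 \leq \epsilon \left[ L + \sqrt{|K' v|/f} \, \right].
\label{explicit}
\end{equation}
This is exact at every stationary point which breaks the symmetry, and it depends on $W$ only through $v$.

The Goldstone fermions themselves are also bounded. Follow a stationary point $v(\epsilon)$ which is differentiable for $\epsilon > 0$ and tends to a supersymmetric vacuum $u$ as $\epsilon \to 0$. Subtract a constant so that $W(u) = 0$. The real and imaginary parts of $W$ both have gradients of length $|F|$, so Eq.~(\ref{grad}) gives $|W| \leq C|F|$ near $u$. Hence
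\begin{equation}
|V_s| \leq C \epsilon (|F| + \epsilon), \qquad
\left| \frac{dV}{d\epsilon} \right| = \left| \frac{\partial V_s}{\partial \epsilon} \right| \leq C (|F| + \epsilon),
\end{equation}
where the equality follows from stationarity. Let $F_{\max}$ be the maximum of $|F|$ on $[0, \epsilon]$. Since $V = 0$ at $\epsilon = 0$ and $|F|^2 = V - V_s$, the mean value theorem gives $F_{\max}^2 \leq 2 C \epsilon (F_{\max} + \epsilon)$. Therefore $F_{\max} = O(\epsilon)$, and
\begin{equation}
m_G = O(\epsilon)
\label{linear}
\end{equation}
for any number of extra massless fields. This order is known to be attained \cite{gy}.

The three relations of Eq.~(\ref{three}) are not new. The second underlies the usual estimates of the Goldstone fermion mass \cite{tw,cl,bchst}. The third is the tree-level statement that a goldstino becomes massive when supersymmetry is explicitly broken \cite{btz}. The orthogonality of the two directions is also familiar \cite{ks}, and Brizi and Scrucca \cite{bs} restricted the scalar mass matrix to them in order to bound the lightest scalar in gauge theories. What is new, to my knowledge, is the exact and optimal product bound of Eq.~(\ref{main}) with its extensions, the optimal power in Eq.~(\ref{power}), and Eqs.~(\ref{explicit}) and (\ref{linear}), which need no assumption about other massless fields. The known upper estimates follow from Eq.~(\ref{main}) when $|v|$ and $m_2$ are of order $f$. Scalar masses have $|s| \sim \epsilon^2 f$ and give $m_1 \lesssim \epsilon^2/f$ \cite{tw}, whereas holomorphic soft terms have $|s| \sim \epsilon f^2$ and give $m_1 \lesssim \epsilon$ \cite{cl}.

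If the superfields are singlets of the standard model, their lightest fermion is a candidate sterile neutrino, as Chun, Joshipura, and Smirnov proposed for the Goldstone fermion \cite{cjs}. Suppose the symmetry is U(1), and the soft terms of this sector are scalar squared masses of magnitude at most $\tilde m^2$. Then $|s| \leq \tilde m^2 |v|$, and Eq.~(\ref{main}) reads
\begin{equation}
m_1 \leq 1~{\rm eV} \times \frac{|v|}{f} \left( \frac{\tilde m}{1~{\rm TeV}} \right)^2 \left( \frac{10^{15}~{\rm GeV}}{m_2} \right).
\end{equation}
No relation among the parameters of $W$ is needed. It is enough that the other singlet fermions are heavy and that $f$ is not much below $|v|$. Holomorphic soft terms must however be small, because they also enter $s$, and gravity is expected to generate them at order $m_{3/2}$ \cite{ceh}. Loop corrections and the mixing with the doublet neutrinos depend on the rest of the theory \cite{cjs} and are not treated here.

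To conclude, the seesaw which accompanies a spontaneously broken global symmetry in softly broken supersymmetry does not depend on any texture. It is the inequality $m_1 m_{k+1} \leq |s|/f$, valid for all superpotentials and saturated in explicit models. Near a supersymmetric vacuum, a Goldstone fermion is always parametrically lighter than the geometric mean of the soft and symmetry-breaking scales, and no larger power of the soft scale serves for all renormalizable models. With soft terms of the form of Eq.~(\ref{sugra}), its mass is at most of the order of the soft scale.

\newpage
\end{document}
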